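# Bi-exactness of graph products and graph-wreath products by random truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino proved that graph products and graph-wreath products of exact groups are bi-exact relative to their star subgroups, and relative to their link subgroups when the vertex groups are bi-exact. His proof is $C^*$-algebraic. We give a short elementary proof, in which the required probability measures are obtained by truncating a reduced word according to independent random budgets, one for each vertex. The proof also allows infinitely many vertex orbits and amenable vertex stabilizers.

## 1. Introduction

All groups and graphs are countable, and graphs are simple and nonempty. We write $\|\cdot\|$ for the $\ell^1$-norm, identify a group element with its point mass, and write convolution as a product.

A group $\Lambda$ is *exact* [BO, §5.1] if for every finite $E\subset\Lambda$ and $\varepsilon>0$ there are a finite $D\subset\Lambda$ and a map $\xi:\Lambda\to\operatorname{Prob}(D)$ with
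$$\|\xi(sx)-s\xi(x)\|\le\varepsilon\qquad(s\in E,\ x\in\Lambda).\tag{1}$$

Let $\mathcal G$ be a family of subgroups of $\Lambda$. A set is *small* if it is covered by finitely many sets $aPb$ with $a,b\in\Lambda$ and $P\in\mathcal G$. We say that $f(z)\to0$ as $z\to\infty/\mathcal G$ if $\{|f|>\delta\}$ is small for every $\delta>0$. The group $\Lambda$ is *bi-exact relative to* $\mathcal G$ if it is exact and there is a map $\mu:\Lambda\to\operatorname{Prob}(\Lambda)$ with
$$\|\mu(azb)-a\mu(z)\|\to0\quad\text{as }z\to\infty/\mathcal G\qquad(a,b\in\Lambda).\tag{2}$$
It is *bi-exact* if this holds for $\mathcal G=\{\{e\}\}$.

Let $\Gamma$ be a graph with vertex set $V$. Write $\operatorname{Lk}v$ for the set of neighbours of $v$, and $\operatorname{St}v=\{v\}\cup\operatorname{Lk}v$. The *graph product* $K$ of groups $(H_v)_{v\in V}$ is their free product modulo the relations $[H_v,H_w]=1$ for adjacent $v,w$. For $F\subset V$, put $H_F=\langle H_v:v\in F\rangle$.

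Suppose that a group $G$ acts on $\Gamma$ and that the vertex groups along each orbit are copies of one group. Then $G$ acts on $K$ by permuting the copies, and $W=K\rtimes G$ is the *graph-wreath product*.

**Theorem 1.** *Suppose that $G$ is bi-exact, every vertex stabilizer $G_v$ is amenable, and every $H_v$ is exact. Put $P_v=\{e\}$ if $H_v$ is bi-exact, and $P_v=H_v$ otherwise. Then $W$ is bi-exact relative to*
$$\mathcal G=\{P_v\times(H_{\operatorname{Lk}v}\rtimes G_v):v\in V\}.$$

If the $G_v$ are finite, deleting them does not change the small sets. In that case $W$ is bi-exact relative to $\{H_{\operatorname{St}v}\}_{v}$, and relative to $\{H_{\operatorname{Lk}v}\}_v$ if all $H_v$ are bi-exact. This contains both bi-exactness theorems of Hoshino:

- [H, Theorem A] is the case $G=\{e\}$.
- [H, Theorem B] is the case of equal vertex groups, finite stabilizers and finitely many orbits.

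His technical refinement [H, Theorem 4.2] is obtained in Remark 6.

### Previous work

Bi-exactness of wreath products with amenable base is due to Ozawa [BO, §15.3]; see Deprez [D] and Chifan–Yang [CY] for generalizations. Free wreath products were treated by Hasegawa, Isono and Kanda [HIK]. Oyakawa [O] treated graph products and graph-wreath products of finite groups under geometric conditions on $\Gamma$.

The theorems for arbitrary graphs are due to Hoshino [H]. He proves Theorem A by showing that a graph product of boundary crossed products is nuclear. This uses a nuclearity criterion for reduced amalgamated free products, together with graph products of completely positive maps. Theorem B requires in addition an Akemann–Ostrand property for an auxiliary family of sets, and a gluing argument with exact sequences of full and reduced crossed products. Kunnawalkam Elayavalli and Yang [KY, Theorem 4.2] extended the link statement of Theorem A to von Neumann algebras by following the same method. I know of no other proof for arbitrary graphs.

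### What is new

We write down the measures directly, and the proof of Theorem 1 uses no operator algebras. Its only outside inputs are the normal form theorem and the stability of exactness under extensions.

The new ingredient is the truncation in Section 3. It is modelled on the familiar average over initial segments of a word in a free group. Giving each vertex its own budget reduces the estimate for an arbitrary graph to shifting one integer. Section 4 combines this with Ozawa's wreath-product weight, which is also used in [HIK, H], and with the usual averaging formula for group extensions.

The appendix is not needed for Theorem 1. It rederives the primeness and rigidity applications of [H].

## 2. Two standard facts

Equip each group with an integer-valued length $|\cdot|$ that is symmetric and subadditive, vanishes only at $e$, and has finite balls. Use the same length on all vertex groups in one orbit.

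**Normal forms** [G]. A word $h_1\cdots h_n$ with *syllables* $h_i\in H_{v_i}\setminus\{e\}$ is *reduced* if any two syllables at the same vertex $v$ are separated by a syllable at a vertex outside $\operatorname{St}v$. Every element of $K$ has a reduced word. It is unique up to swaps of consecutive syllables at adjacent vertices.

Consequently, given $v$, every $x\in K$ can be written as $x=hy$, where $h\in H_v$ is possibly trivial and no reduced word for $y$ begins in $H_v$. The word $h'y$ is then reduced for every $h'\in H_v\setminus\{e\}$. The same holds on the right.

**Diagonalization.** For nonzero positive finite measures $\alpha,\beta$ we have
$$\Big\|\frac{\alpha}{\|\alpha\|}-\frac{\beta}{\|\beta\|}\Big\|\le\frac{2\|\alpha-\beta\|}{\|\beta\|}.\tag{3}$$

**Lemma 2** (cf. [BO, Exercise 15.1.1]). *Suppose that for every finite $E\subset\Lambda$ and $\varepsilon>0$ there are a map $\mu:\Lambda\to\operatorname{Prob}(\Lambda)$ and a small set $\Omega$ such that $\|\mu(azb)-a\mu(z)\|\le\varepsilon$ for $a,b\in E$ and $z\notin\Omega$. Then some map satisfies (2).*

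*Proof.* For $n\ge1$, choose $\mu_n$ and $\Omega_n\ni e$ for the ball of radius $n$ and $\varepsilon=2^{-n}$. Put
$$r(z)=\min\{n+|a|+|b|:z\in a\Omega_nb\},\qquad m(z)=\sum_{n=1}^{r(z)}\mu_n(z).$$
We have $|r(azb)-r(z)|\le|a|+|b|$, and $z\notin\Omega_n$ for $n<r(z)$. Hence
$$\|m(azb)-am(z)\|\le3(|a|+|b|)+3.$$
The sublevel sets of $r=\|m\|$ are small, so $m/r$ satisfies (2) by (3). ∎

## 3. Random truncation

Fix a finite set $F\subset V$, an integer $N\ge1$, and maps $\nu_v:H_v\to\operatorname{Prob}(H_v)$ for $v\in F$. A *budget* is a vector $k\in\{0,\dots,N-1\}^F$.

Given $k$, read a reduced word $x=h_1\cdots h_n$ from left to right and classify its syllables as follows.

- The syllable $h_i$ is *reached* if $v_i\in F$ and every earlier syllable $h_j$ with $v_j\notin\operatorname{Lk}v_i$ has been kept. This includes the earlier syllables at $v_i$ itself.
- A reached syllable $h_i$ is *kept* if $\sum_{j\le i,\ v_j=v_i}|h_j|\le k_{v_i}$, and is *cut* otherwise.

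Define
$$T_k(x)=\alpha_1\cdots\alpha_n\in\operatorname{Prob}(K),\qquad
\alpha_i=\begin{cases}h_i&\text{if $h_i$ is kept},\\ \nu_{v_i}(h_i)&\text{if $h_i$ is cut},\\ e&\text{if $h_i$ is not reached}.\end{cases}$$
Swapping consecutive syllables at adjacent vertices changes no syllable's status, and the corresponding $\alpha_i$ commute. So $T_k(x)$ is independent of the reduced word. Let $\tau(x)$ be the average of $T_k(x)$ over all budgets $k$.

At each vertex of $F$, the kept syllables have total length less than $N$, and at most one syllable is cut. In particular, the product of the kept syllables lies in a finite set $B\subset K$ that depends only on $F$ and $N$.

**Lemma 3.** *Let $x\in K$.*

*(a) If $v\in F$ and $s\in H_v$, then*
$$\|\tau(sx)-s\tau(x)\|\le\frac{2|s|}N+\sup_{h\in H_v}\min\Big(1,\frac{|h|}N\Big)\,\|\nu_v(sh)-s\nu_v(h)\|.$$

*(b) Let $v\in V$ and $t\in H_v$, and suppose that $\tau(xt)\ne\tau(x)$. Then $v\in F$, and $x\in BhH_{\operatorname{Lk}v}$ for some $h\in H_v$ such that*
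$$|h|<N+|t|\qquad\text{or}\qquad\|\tau(xt)-\tau(x)\|\le\|\nu_v(ht)-\nu_v(h)\|.$$

*Proof.* (a) Write $x=hy$, where $h\in H_v$ and no reduced word for $y$ begins in $H_v$. Fix all coordinates of $k$ except $j=k_v$, and write $T_j$ for $T_k$. For every $h'\in H_v$,
$$T_j(h'y)=\begin{cases}h'\,T_{j-|h'|}(y)&\text{if }j\ge|h'|,\\ \nu_v(h')\,\theta&\text{if }j<|h'|.\end{cases}$$
Here $\theta\in\operatorname{Prob}(K)$ depends on neither $h'$ nor $j$, because once $h'$ is cut, no later syllable at $v$ is reached.

Pair $j$ with $j'=j+|sh|-|h|$ whenever both lie in $\{0,\dots,N-1\}$. At most $|s|$ indices on each side remain unpaired. For paired indices,
$$T_{j'}(sx)-sT_j(x)=\begin{cases}0&\text{if }j\ge|h|,\\ \big(\nu_v(sh)-s\nu_v(h)\big)\theta&\text{if }j<|h|.\end{cases}$$
The second case occurs for at most $\min(N,|h|)$ indices. Average over $j$, and then over the other coordinates.

(b) Write $x=yh$, where $h\in H_v$ and no reduced word for $y$ ends in $H_v$. For a given $k$, whether a syllable of $H_v$ appended to $y$ is reached does not depend on that syllable. If it is not reached, then $T_k(xt)=T_k(y)=T_k(x)$.

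By hypothesis it is therefore reached for some $k$. Hence $v\in F$, and for this $k$ every syllable of $y$ that is not kept lies in $H_{\operatorname{Lk}v}$. A kept syllable commutes with all earlier syllables that are not kept. Moving the kept syllables to the left gives $y\in BH_{\operatorname{Lk}v}$, so $x\in BhH_{\operatorname{Lk}v}$.

Finally, if $|h|\ge N+|t|$, then neither $h$ nor $ht$ can be kept. For every $k$, the difference $T_k(xt)-T_k(x)$ is then either $0$ or $T_k(y)\big(\nu_v(ht)-\nu_v(h)\big)$. ∎

From now on, assume the hypotheses of Theorem 1.

**Exactness.** Take for the $\nu_v$ maps as in (1). Then all the measures $\tau(x)$ are supported in one finite set. The defect $\sup_x\|\tau(cx)-c\tau(x)\|$ is subadditive in $c\in K$. So by Lemma 3(a), suitable choices of $F$, $\nu_v$ and $N$ make it arbitrarily small on any given finite subset of $K$. Thus $K$ is exact, and so is the extension $W$ [BO, Proposition 5.1.11].

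**Proposition 4.** *For every finite $C\subset K$ and $\varepsilon>0$ there is a map $\tau:W\to\operatorname{Prob}(K)$ such that*

*(i) $\|\tau(cz)-c\tau(z)\|\le\varepsilon$ for all $c\in C$ and $z\in W$;*

*(ii) $\|\tau(zb)-\tau(z)\|\to0$ as $z\to\infty/\mathcal G$, for every $b\in W$.*

*Proof.* If $H_v$ is bi-exact, let $\nu_v$ be a map as in (2). Otherwise put $\nu_v(h)=h$. In both cases $\|\nu_v(sh)-s\nu_v(h)\|\to0$ as $|h|\to\infty$, so the bound in Lemma 3(a) tends to $0$ as $N\to\infty$.

Choose a finite $F$ with $C\subset H_F$, and extend $\tau$ to $W$ by $\tau(xg)=\tau(x)$ for $x\in K$, $g\in G$. By subadditivity, (i) holds for large $N$. Fix such an $N$.

The set of $b$ satisfying (ii) contains $G$. It is closed under products, because translates of small sets are small. So it suffices to treat $b=t\in H_u$.

For $v\in Gu$, let $t_v$ be the copy of $t$ in $H_v$, and fix $g_v\in G$ with $g_vu=v$. If $z=xg$ and $v=gu$, then $zt=xt_vg$ and $g\in G_vg_v$. By Lemma 3(b), for $\delta>0$ the set of $z$ with $\|\tau(zt)-\tau(z)\|>\delta$ is contained in
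$$\bigcup_{v\in F\cap Gu}B\,A_v\,H_{\operatorname{Lk}v}\,G_v\,g_v,$$
where
$$A_v=\{h\in H_v:\ |h|<N+|t|\ \text{ or }\ \|\nu_v(ht_v)-\nu_v(h)\|>\delta\}.$$
If $H_v$ is bi-exact, then $A_v$ is finite. Otherwise $A_v\subset P_v$. So the union is small. ∎

## 4. The acting group

Let $a\mapsto\bar a$ denote the quotient map $W\to G$. The next proposition is essentially Ozawa's wreath-product argument [BO, §15.3]. It is trivial when $G=\{e\}$.

**Proposition 5.** *For every finite $E\subset W$ and $\varepsilon>0$ there are a finite $D\subset G$ and a map $\lambda:W\to\operatorname{Prob}(D)$ such that $\|\lambda(azb)-\bar a\lambda(z)\|\le\varepsilon$ for all $a,b\in E$ and all but finitely many $z\in W$.*

*Proof.* Let $\eta:G\to\operatorname{Prob}(G)$ witness the bi-exactness of $G$. Choose orbit representatives $o_1,o_2,\ldots\in V$ and put $|v|=\min\{i+|g|:v=go_i\}$. The sets $V_R=\{v:|v|\le R\}$ are finite, and $\big||gv|-|v|\big|\le|g|$.

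For $x\in K$, let $S(x)$ be the set of vertices in a reduced word for $x$, and let $\ell_v(x)$ be the total length of its syllables at $v$. For $z=xg$, define a measure on the $G$-set $G\sqcup V$ by
$$m(z)=(1+|g|)\,\eta(g)+\sum_{v\in S(x)}\Big(\ell_v(x)+\min\big(|v|,|g^{-1}v|\big)\Big)\delta_v,$$
and put $L(z)=\|m(z)\|$. If $L(z)\le R$, then
$$|g|\le R,\qquad S(x)\subset V_R\cup gV_R,\qquad\sum_v\ell_v(x)\le R.\tag{4}$$
Hence $L(z)\to\infty$ as $z$ leaves finite sets. Also $\#S(x)\le2\,\#V_R+L(z)/R$ for every $R\geq1$, so $\#S(x)=o(L(z))$.

Let $s\in H_u$. The measure $m(sz)$ differs from $m(z)$ only at $u$, and $m(zs)$ differs from $m(z)$ only at $gu$. In both cases the difference is at most $|s|+|u|$.

Let $a,b\in G$. Then $azb=(axa^{-1})(agb)$. Comparing the coefficient of $m(azb)$ at $av$ with that of $m(z)$ at $v$ gives
$$\|m(azb)-am(z)\|\le(|a|+|b|)\big(1+\#S(x)\big)+(1+|g|)\,\|\eta(agb)-a\eta(g)\|.$$
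For each $\delta>0$, the last term is at most $\delta L(z)$ plus a constant. So the right side is $o(L(z))$.

Put $p=m/L$. By (3),
$$\|p(azb)-\bar a\,p(z)\|\to0\qquad\text{as }z\to\infty\tag{5}$$
for the multiplications just considered. By composing them, (5) holds for all $a,b\in W$.

Now take $\xi:G\to\operatorname{Prob}(D)$ as in (1), for $\bar E$ and $\varepsilon/2$. Extend it to $V$ by letting $\xi(go_i)$ be the average of $\xi(gc)$ over $c\in G_{o_i}$, with respect to a left-invariant mean. This is well defined by invariance. Since $D$ is finite, it lies in $\operatorname{Prob}(D)$, and by convexity (1) holds on all of $G\sqcup V$. By (5), the map
$$\lambda(z)=\sum_{y\in G\sqcup V}p(z)(y)\,\xi(y)$$
has the required property. ∎

**Proof of Theorem 1.** We have seen that $W$ is exact. Given a finite $E\subset W$ and $\varepsilon>0$, take $\lambda$ and $D$ from Proposition 5. Then take $\tau$ from Proposition 4 for the finite set of elements
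$$c_{a,d}=d^{-1}\bar a^{-1}ad\in K\qquad(a\in E,\ d\in D).$$
Define
$$\mu(z)=\sum_{d\in D}\lambda(z)(d)\;d\,\tau(d^{-1}z).$$
For $a,b\in E$ and $z$ outside a small set, each of the following steps has error at most $\varepsilon$:
$$\begin{aligned}
\mu(azb)&\approx\sum_{d\in D}\lambda(z)(d)\;\bar ad\,\tau(c_{a,d}\,d^{-1}zb)&&\text{by Proposition 5,}\\
&\approx\sum_{d\in D}\lambda(z)(d)\;ad\,\tau(d^{-1}zb)&&\text{by Proposition 4(i),}\\
&\approx a\mu(z)&&\text{by Proposition 4(ii).}
\end{aligned}$$
Lemma 2 completes the proof. ∎

**Remark 6.** Suppose that the exact group $G$ is only bi-exact relative to a family $\mathcal S$ of subsets, with witness $\eta$. In the definition of $m$, replace $1+|g|$ by the function $r(g)$ from the proof of Lemma 2, applied to $G$ with every $\mu_n=\eta$. Then $|r(agb)-r(g)|\le|a|+|b|$, and $r(g)\|\eta(agb)-a\eta(g)\|$ is bounded in $g$. So all the estimates above hold as $L(z)\to\infty$, and $W$ is bi-exact relative to $\mathcal G$ together with the sets $\{L\le R\}$.

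On such a set, $g$ lies in the $\mathcal S$-small set $\{r\le R\}$, and the last two conditions of (4) hold. In Hoshino's notation,
$$\{L\le R\}\subset K\{r\le R\}\cap A\big(\{|h|\le R\},V_R,R\big).$$
For finite stabilizers this gives [H, Theorem 4.2].

## Appendix. The applications

For completeness we deduce [H, Theorems C and E], following Hoshino's strategy. Assume that all vertex groups equal one infinite exact group $H$, that $\Gamma$ is infinite and locally finite, and that $G$ is bi-exact with finite vertex stabilizers.

A graph is *untransvectable* if $\operatorname{Lk}v\not\subset\operatorname{St}w$ whenever $v\ne w$. The quotient $G\backslash\Gamma$ is the multigraph, possibly with loops, formed by the orbits of vertices and of unoriented edges.

**Theorem 7** (Hoshino).

*(1) The algebra $LW$ is not a tensor product of two $\mathrm{II}_1$ factors.*

*(2) Let $W_1,W_2$ be two such groups. Assume that their vertex groups are i.c.c., the actions on vertices are free, and the graphs are untransvectable of girth at least $5$. If $LW_1$ and $LW_2$ are stably isomorphic, then $\#(G_1\backslash V_1)=\#(G_2\backslash V_2)$. If the vertex groups also have property (T), then $G_1\backslash\Gamma_1\cong G_2\backslash\Gamma_2$.*

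For possibly non-unital subalgebras $Q,R$ of a tracial von Neumann algebra $\mathcal M$, put $Q^c=Q'\cap1_Q\mathcal M1_Q$. Following Popa, write $Q\prec R$ if there are a normal $*$-homomorphism $\theta:Q\to\mathbb M_n(R)$ and a nonzero partial isometry $U\in1_Q\mathbb M_{1,n}(\mathcal M)\theta(1)$ with $xU=U\theta(x)$ for $x\in Q$. Conditional expectations are denoted by $\mathbb E$ and applied entrywise to matrices. We use four standard results.

- **(T1)** [P], [V, Remark 3.3]. Given finitely many $R_j$, we have $Q\nprec R_j$ for all $j$ if and only if some net of unitaries $u_i\in Q$ satisfies $\|\mathbb E_{R_j}(au_ib)\|_2\to0$ for all $j,a,b$.
- **(T2)** [V, 3.7–3.9]. Suppose $Q\prec R$. One can choose $\theta$ so that, for $R_0\subset R$, the relation $\theta(Q)\prec\mathbb M_n(R_0)$ inside $\mathbb M_n(R)$ implies $Q\prec R_0$. If $R=L\Sigma$, then $Q\prec L\Sigma_0$ for every finite-index $\Sigma_0\le\Sigma$. If $R\prec R_1$ and $R^c$ is a factor, then $Q\prec R_1$.
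- **(T3)** [BO, Theorem 15.1.5], in its usual amplified form. Let an i.c.c. group $\Lambda$ be bi-exact relative to $\mathcal G$. If $Q$ lies in an amplification of $L\Lambda$ and $Q^c$ is nonamenable, then $Q\prec LP$ for some $P\in\mathcal G$.
- **(T4)** [IPP, Theorem 4.3]. A property (T) subfactor $Q$ of an amplification of $R_1*_{R_0}\cdots*_{R_0}R_n$ satisfies $Q\prec R_j$ for some $j$.

Write $M=LW$ and $M_E=L(H_E)$. Let $E^\perp$ be the set of vertices adjacent to every vertex of $E$.

**Lemma 8.**

*(a) For finite $E,F\subset V$, we have $M_E\prec M_F$ if and only if $E\subset gF$ for some $g\in G$.*

*(b) Suppose $M$ is a corner of a $\mathrm{II}_1$ factor $\mathcal M$, and $Q\subset\mathcal M$ is diffuse with $Q^c$ nonamenable. Then $Q\vee Q^c\prec M_{E\cup E^\perp}$ for some nonempty subset $E$ of a star.*

*(c) If $H$ is i.c.c. and $G$ acts freely on $V$, then $M_E^c=M_{E^\perp}$ for all nonempty $E\subset V$. In particular, $M$ and all $M_E$ are factors.*

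*Proof.* Fix finite $E,F$ and $z=xg\in W$. Write $x=ayb$ with $a\in H_E$, $b\in H_{gF}$, and $y$ having as few syllables as possible. Then
$$H_E\cap zH_Fz^{-1}=aH_{E_0}a^{-1},\qquad E_0=E\cap gF\cap S(y)^\perp\tag{6}$$
(cf. [AM, §3]). Indeed, if $hy=yh'$ with $h\in H_E$ and $h'\in H_{gF}$, then both sides are reduced. On the right side, the first syllable of $h$ cannot come from $y$. So it comes from $h'$, and its vertex lies in $S(y)^\perp$. Cancel it and induct. The reverse inclusion is clear.

Call $z$ *exceptional* if $E_0=E$. In that case $E\subset gF$ and $z\in H_{E\cup E^\perp}\,g\,H_F$.

Call a bounded net $u_i\in\mathbb M_n(M_E)$ *generic* if $\|\mathbb E_{M_{E'}}(hu_ih')\|_2\to0$ for all $E'\subsetneq E$ and $h,h'\in H_E$. For $z'\in W$, the set $\{h\in H_E:z'hz\in H_F\}$ is empty or a left coset of the group in (6). Hence a generic net satisfies
$$\|\mathbb E_{M_F}(z'u_iz)\|_2\to0\qquad\text{for all $z'$ and all non-exceptional $z$.}\tag{7}$$

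(a) The "if" direction is clear. If no such $g$ exists, then no $z$ is exceptional. Take $u_i=\prod_{v\in E}h_{v,i}$ with $h_{v,i}\to\infty$ in $H_v$. This sequence is generic, as the retractions $H_E\to H_v$ show. So $M_E\nprec M_F$ by (7) and (T1).

(b) By Theorem 1 and (T3), $Q\prec M_{\operatorname{St}v}$ for some $v$. Take $E\subset\operatorname{St}v$ minimal with $Q\prec M_E$. It is nonempty because $Q$ is diffuse. By (T2) and (T1), we can choose $\theta$ and $U$ so that $\theta(Q)$ contains a generic net of unitaries $u_i$.

Put $\Sigma=H_{E\cup E^\perp}\rtimes\{g:gE=E\}$. For $F=E$, all exceptional elements lie in $\Sigma$. Let $y_0\in\theta(Q)^c$ and $y=y_0-\mathbb E_{L\Sigma}(y_0)$. Then $y$ commutes with the $u_i$, so (7) and $\|\cdot\|_2$-approximation give
$$\|\mathbb E_{M_E}(y^*y)\|_2=\|\mathbb E_{M_E}(y^*u_iy)\|_2\to0.$$
Thus $\theta(Q)^c\subset\mathbb M_n(L\Sigma)$, and therefore $U^*(Q\vee Q^c)U\subset\mathbb M_n(L\Sigma)$. Since $UU^*\in Q^c$, we get $Q\vee Q^c\prec L\Sigma$. Finally, $H_{E\cup E^\perp}$ has finite index in $\Sigma$, so (T2) applies.

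(c) Suppose that $z=xg$ centralizes a finite-index subgroup of $H_v$. Then $z$ is exceptional for $E=F=\{v\}$, so $g=e$ and $z\in H_v\times H_{\operatorname{Lk}v}$. As $H_v$ is i.c.c., $z\in H_{\operatorname{Lk}v}$. Hence $M_v^c=M_{\operatorname{Lk}v}$. Intersect over $v\in E$. ∎

**Proof of Theorem 7.** (1) The group $W$ contains $H*H$, so $M$ is nonamenable. Suppose $M=Q\mathbin{\bar\otimes}Q^c$ with both factors of type $\mathrm{II}_1$. We may assume that $Q^c$ is nonamenable. Lemma 8(b) gives $M\prec M_F$ with $F$ finite. This contradicts Lemma 8(a) for any finite $E$ with $\#E>\#F$.

(2) Realize $M=LW_1$ and $N=LW_2$ as corners of one $\mathrm{II}_1$ factor. By Lemma 8(c) and (T2), $\prec$ is transitive among the algebras $M_E,N_F$ with $E,F$ nonempty.

Each link has at least two vertices and no edges, so $M_{\operatorname{Lk}v}$ is nonamenable. Lemma 8(b) gives $M_{\operatorname{St}v}\prec N_{E\cup E^\perp}$ with $\emptyset\ne E\subset\operatorname{St}w$. If $\#E=1$, then $E\cup E^\perp$ is a star. Otherwise the girth condition gives $E^\perp\subset\{w\}$. Thus every star algebra of $M$ intertwines into a star algebra of $N$, and conversely by symmetry.

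By Lemma 8(a) and untransvectability, $M_{\operatorname{St}v}\prec M_{\operatorname{St}v'}$ holds exactly when $v'\in G_1v$, and likewise in $N$. Transitivity now shows that $M_{\operatorname{St}v}\prec N_{\operatorname{St}w}$ is equivalent to $N_{\operatorname{St}w}\prec M_{\operatorname{St}v}$. It also shows that this relation defines a bijection between vertex orbits.

Now assume property (T). For an edge $f$ of $\Gamma_1$, the factor $M_f$ has property (T) and intertwines into some $N_{\operatorname{St}w}$. The latter is the free product, amalgamated over $N_w$, of the algebras $N_{f'}$ for the edges $f'$ at $w$. By (T2) and (T4), $M_f\prec N_{f'}$ for some $f'$. The argument used for stars now gives a bijection between edge orbits, under which corresponding algebras intertwine in both directions.

Since there are no triangles, Lemma 8(a) shows that $G_1f$ is incident with $G_1v$ exactly when $M_f\prec M_{\operatorname{St}v}$, and likewise in $N$. By transitivity the two bijections preserve incidence, so they form an isomorphism of the quotient graphs. ∎

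## References

[AM] Y. Antolín and A. Minasyan, *Tits alternatives for graph products*, J. Reine Angew. Math. 704 (2015), 55–83.

[BO] N. P. Brown and N. Ozawa, *$C^*$-Algebras and Finite-Dimensional Approximations*, Graduate Studies in Mathematics 88, AMS, 2008.

[CY] I. Chifan and Z. Yang, *Bi-exact wreath-like product groups*, arXiv:2609.24923.

[D] T. Deprez, *Ozawa's class $\mathcal S$ for locally compact groups and unique prime factorization*, arXiv:1904.02090.

[G] E. R. Green, *Graph products of groups*, Ph.D. thesis, University of Leeds, 1990.

[H] T. Hoshino, *Relative bi-exactness and structural results for graph-wreath product von Neumann algebras*, arXiv:2601.18185.

[HIK] K. Hasegawa, Y. Isono and T. Kanda, *Note on bi-exactness for creation operators on Fock spaces*, arXiv:2101.10592.

[IPP] A. Ioana, J. Peterson and S. Popa, *Amalgamated free products of weakly rigid factors and calculation of their symmetry groups*, Acta Math. 200 (2008), 85–153.

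[KY] S. Kunnawalkam Elayavalli and Z. Yang, *Relative biexactness and mixing in von Neumann algebras*, arXiv:2606.11571.

[O] K. Oyakawa, *Infinite graph product of groups II: Analytic properties*, arXiv:2412.18313.

[P] S. Popa, *Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I*, Invent. Math. 165 (2006), 369–408.

[V] S. Vaes, *Explicit computations of all finite index bimodules for a family of $\mathrm{II}_1$ factors*, Ann. Sci. Éc. Norm. Supér. (4) 41 (2008), 743–788.
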